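\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dive}{\mathop{\mathrm{div}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Formation of microstructure in Kelvin-Voigt models]{Generic formation of microstructure for viscoelastic Kelvin-Voigt models with nonconvex stored energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

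\begin{abstract}
We study the long-time behaviour of Kelvin-Voigt materials whose elastic energy has no minimizer. In the scalar one-dimensional model no motion drives the energy to its infimum. We show that for systems this can be the typical behaviour. On any bounded domain in dimension $d\ge2$, and for a class of smooth semiconvex energies periodic in one shear component, the solution issued from a generic initial datum is minimizing as $t\to\infty$, and its deformation gradient has no convergent subsequence. The same holds for generic low-energy data in the quartic model of Ball, Holmes, James, Pego and Swart, once the displacement has two components. This yields, for a coercive polynomial energy on the torus, solutions with bounded deformation gradient that develop infinitely fine oscillations.
\end{abstract}

\maketitle

\section{Introduction}

We consider the system of viscoelasticity of Kelvin-Voigt type
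\begin{equation}\label{eq:kv}
\partial_{tt}y=\dive S(\nabla y)+\Delta\partial_t y,\qquad S=DW,
\end{equation}
for a map $y:(0,\infty)\times\Omega\to\R^d$, with initial data $y|_{t=0}=y_0$, $\partial_ty|_{t=0}=v_0$. Under Dirichlet or periodic boundary conditions the energy
\begin{equation*}
E(t)=\int_\Omega\tfrac12|\partial_ty|^2+W(\nabla y)\,dx
\end{equation*}
decreases at the rate $\int|\nabla\partial_ty|^2dx$. When $W$ is not convex the elastic energy may have no minimizer. Minimizing sequences then oscillate on finer and finer scales, and this is the variational explanation of microstructure in solids \cite{BJ}. The question addressed here is whether the motion produces such sequences: can $E(t)$ tend to an infimum that is not attained, and can this happen for typical data?

The question goes back to Ball, Holmes, James, Pego and Swart \cite{BHJPS}. Building on \cite{An,AB,Pe}, they studied the scalar model
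\begin{equation}\label{eq:bhjps}
\partial_{tt}y+\alpha y=\partial_x\big((y_x^2-1)y_x+\partial_ty_x\big),\qquad y(t,0)=y(t,\pi)=0,\quad\alpha>0,
\end{equation}
and proved that none of its solutions minimizes the energy. They found minimization for generic data only after replacing the stress with a nonlocal one. Friesecke and McLeod \cite{FM} then showed that low-energy solutions of the local model with finitely many transition layers converge to equilibria and do not refine. Anti-plane shear in two dimensions was explored, largely numerically, by Swart and Holmes \cite{SH}. In his list of open problems, Ball \cite{Ba} asks whether orbits generically realize minimizing sequences, in a suitable local sense, and whether the negative result for \eqref{eq:bhjps} is peculiar to one space dimension. Later work on scalar quasistatic models concerns convergence to equilibrium and its failure \cite{BS,PP}. To the best of our knowledge, no solution of a local model of the form \eqref{eq:kv} or \eqref{eq:bhjps} has been shown to realize a minimizing sequence for an energy without minimizers.

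In several dimensions, the available theory excludes the formation of microstructure in finite time. Existence was proved by Rybka \cite{Ry} for Lipschitz $S$, and by Friesecke and Dolzmann \cite{FD} for semiconvex $W$, for which they showed that compactness of $\nabla y$ is propagated. Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST} proved that $H^1$-regularity of $F=\nabla y$ is propagated as well. Their estimate rests on the fact that the viscous force is the time derivative of $\dive F$. At high frequencies a derivative $\delta$ of the strain therefore obeys an equation of the type
\begin{equation}\label{eq:key}
\partial_t\delta+D^2W(F)\,\delta=0,
\end{equation}
and semiconvexity bounds its growth by an exponential. They also exhibit oscillating solutions in which the strain varies from layer to layer while the total stress does not. Effective equations for oscillations present in the data are studied in \cite{Th,Tz}.

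In this work we use \eqref{eq:key} to bound the growth of $\delta$ from below, and we answer the question in the affirmative. Theorem \ref{teo:main} gives a class of smooth stored energies for which, in every dimension $d\ge2$ and on every bounded domain, the infimum is not attained and a generic solution of \eqref{eq:kv} is globally minimizing. No smallness or symmetry of the data is required. Theorem \ref{teo:quartic} shows that the negative result for \eqref{eq:bhjps} is a scalar phenomenon: if $y$ takes values in $\R^2$, generic solutions of low energy are minimizing. Theorem \ref{teo:torus} transfers this to \eqref{eq:kv} on the torus, with a polynomial energy that meets the hypotheses of the existence theorem of \cite{KLST}. Thus the compactness propagated by \eqref{eq:kv} for finite times can be lost at $t=\infty$.

The proofs compare two estimates. We add to the data a lamination of small amplitude and very high frequency, and let the frequency tend to infinity. At each material point this produces a family of layers driven by a common total stress. The derivative of the strain with respect to the label of the layer solves \eqref{eq:key} exactly. Since the layers remain ordered and confined, this derivative cannot grow exponentially on average. Hence the lowest eigenvalue $\lambda$ of the Hessian along the layers has nonnegative mean. On the other hand, testing \eqref{eq:kv} with $y$, as in \cite{FD}, gives a version of the estimate of \cite{KLST} with one derivative less. For our energies it forces $\lambda$ to have negative mean as long as the energy stays above its infimum. So the laminated solution minimizes, and Baire's theorem concludes. The use of category in this problem comes from \cite{BHJPS}, and the fact that an increasing circle map cannot expand on average is a standard tool in dynamics.

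\subsection*{Scope of the results}
The energies of Theorem \ref{teo:main} are periodic in one shear component, as in models with lattice-invariant slip, and are therefore not coercive in that component. The loss of compactness in that theorem may involve concentration as well as oscillation. In Theorems \ref{teo:quartic} and \ref{teo:torus} the energy is coercive and the gradient stays bounded, so that only oscillation occurs; however, the solutions in Theorem \ref{teo:torus} have a symmetry. Our generic initial strains can be taken continuous, but we do not know whether they can be taken smooth. The scalar two-dimensional problem of \cite{SH} is not settled here.

\subsection*{Organization of the paper}
Section \ref{sec:main} states the hypotheses and the results. Section \ref{sec:tech} collects auxiliary lemmas, among them the two estimates on families of layers. Theorem \ref{teo:main} is proved in Section \ref{sec:multi}, and Theorems \ref{teo:quartic} and \ref{teo:torus} in Section \ref{sec:quartic}.

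\section{Assumptions on the stored energy and main results}\label{sec:main}

\subsection{Hypotheses on the stored energy}
Let $d\ge2$, identify $\R^2$ with $\R^2\times\{0\}\subset\R^d$, and write $(\nabla y)_{ij}=\partial_jy_i$. We split a matrix $F\in\R^{d\times d}$ as
\[
F=b\otimes e_1+F',\qquad b=b(F)=(b_1,b_2):=(F_{11},F_{21}),
\]
and consider stored energies
\begin{equation}\label{eq:W}
W(F)=w(b)+\tfrac12|F'|^2.
\end{equation}
Let $\lambda(b)$ be the lowest eigenvalue of $D^2w(b)$. We assume:
\begin{itemize}
\item[(H1)] $w\in C^3(\R^2)$ is nonnegative, $D^2w$ and $D^3w$ are bounded, and $w$ is periodic in $b_2$ with some period $L>0$.
\item[(H2)] $|D^2w-e_1\otimes e_1|\le\frac1{10}$ in the operator norm.
\item[(H3)] There exist $c_1,c_2>0$ such that $b_1\,\partial_1w(b)\ge c_1\lambda(b)+c_2w(b)$ for all $b$.
\item[(H4)] $w(0)>0$.
\end{itemize}
By (H1), $S$ is globally Lipschitz, so $W$ is semiconvex. Moreover $|Dw|^2\le Cw$, as for any nonnegative function with bounded Hessian. The next lemma shows that the hypotheses can be met.

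\begin{lemma}\label{lem:example}
Let $\chi\in C_c^\infty(\R)$ satisfy $\chi(s)=s$ for $|s|\le1$, and let $g$ solve
\begin{equation}\label{eq:g}
g''=-g\,(1+g'^2),\qquad g(0)=\e,\quad g'(0)=0.
\end{equation}
If $\e>0$ is small enough, then $w(b)=\frac12b_1^2+\chi(b_1)g(b_2)+\frac12g(b_2)^2$ satisfies (H1)--(H4).
\end{lemma}

\begin{proof}
The quantity $(1+g'^2)e^{g^2}$ is constant along \eqref{eq:g}, and its level curve is closed and contains no rest point. Hence $g$ is smooth and periodic, and $|g|+|g'|+|g''|\le C\e$. This gives (H2), (H4), and all of (H1) except the sign of $w$.

For $|b_1|\le1$ we have $w=\frac12\varphi^2\geq0$ with $\varphi=b_1+g(b_2)$, and
\[
D^2w=(1,g')\otimes(1,g')+\varphi g''\,e_2\otimes e_2.
\]
Testing with a unit vector orthogonal to $(1,g')$ gives $\lambda\le\varphi g''/(1+g'^2)=-g\varphi$. Therefore $b_1\partial_1w=\varphi^2-g\varphi\ge2w+\lambda$. For $|b_1|>1$ we have, uniformly in $b$,
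\[
w=\tfrac12b_1^2+O(\e),\qquad b_1\partial_1w=b_1^2+O(\e),\qquad\lambda=O(\e).
\]
Thus $w\ge0$ everywhere, and (H3) holds with $c_1=c_2=1$.
\end{proof}

\begin{remark}
In this example $w$ vanishes on the curve $b_1=-g(b_2)$. One may think of $W$ as the energy of a stack of corrugated layers, in which a slip $F_{21}$ is accompanied by a normal strain $F_{11}$. Since $g$ is even and changes sign, $w$ vanishes at two points $\pm(0,s_0)$. The infimum of $\int W(\nabla y)$ is therefore approached by uniformly Lipschitz laminates, as in the classical two-well problem.
\end{remark}

\subsection{Main results}
Let $\Omega\subset\R^d$ be open and bounded. We set
\[
X=H^1_0(\Omega;\R^d)\times L^2(\Omega;\R^d).
\]
We denote by $X_1\subset X$ the Banach space of pairs $(y_0,v_0)$ for which $\nabla y_0$ is bounded and uniformly continuous, normed by $\|\nabla y_0\|_\infty+\|v_0\|_2$.

\begin{definition}\label{def:ws}
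A weak solution of \eqref{eq:kv} with Dirichlet conditions is a map $y$ such that, for every $T>0$,
\[
y\in H^1(0,T;H^1_0),\qquad\partial_ty\in C([0,T];L^2),\qquad\partial_{tt}y\in L^2(0,T;H^{-1}),
\]
and \eqref{eq:kv} holds in $L^2(0,T;H^{-1})$.
\end{definition}

Under (H1) each datum in $X$ generates a unique weak solution; see Proposition \ref{prop:layered}. Our first result is the following.

\begin{theorem}\label{teo:main}
Let $d\ge2$, let $\Omega\subset\R^d$ be open and bounded, and let $W$ be given by \eqref{eq:W} with (H1)--(H4). Then:
\begin{enumerate}
\item The infimum of $\int_\Omega W(\nabla y)\,dx$ over $H^1_0(\Omega;\R^d)$ is zero and is not attained.
\item The set of initial data for which $E(t)\to0$ as $t\to\infty$ is a dense $G_\delta$ subset of $X$, and its intersection with $X_1$ is a dense $G_\delta$ subset of $X_1$.
\item For such data $y(t)\to0$ in $L^2(\Omega)$, and there is no nonempty open set $\omega\subset\Omega$ and no sequence $t_j\to\infty$ for which $\nabla y(t_j)$ converges in $L^1(\omega)$.
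\end{enumerate}
\end{theorem}

The conclusion cannot hold for all data, since $y=0$ is a rest state with positive energy.

The second result concerns the vector version of \eqref{eq:bhjps}. Let $I=(0,\pi)$, $\alpha>0$ and $\beta,\gamma\ge0$. For $y:(0,\infty)\times I\to\R^2$ consider
\begin{equation}\label{eq:string}
\partial_{tt}y+\beta\partial_ty+f(y)=\partial_x\big(\sigma(y_x)+\partial_ty_x\big),\qquad y(t,0)=y(t,\pi)=0,
\end{equation}
where $\sigma(b)=(|b|^2-1)b$ and $f(y)=(\alpha+\gamma|y|^2)y$. The energy is
\begin{equation}\label{eq:Estring}
E=\int_I\tfrac12|\partial_ty|^2+\tfrac14(|y_x|^2-1)^2+\tfrac\alpha2|y|^2+\tfrac\gamma4|y|^4\,dx.
\end{equation}
Its infimum is zero, as one sees from $y=(e^{2ikx}-1)/(2ik)$ with $k\to\infty$, and it is not attained. Here and below $\R^2$ is identified with $\mathbb C$ when convenient. We take data in
\[
Y=\{y_0\in C^1(\bar I;\R^2):y_0(0)=y_0(\pi)=0\}\times L^2(I;\R^2).
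\]
Solutions are understood as in Definition \ref{def:ws}, with $y_x$ continuous on $[0,\infty)\times\bar I$.

\begin{theorem}\label{teo:quartic}
There exists $E_*=E_*(\alpha,\beta,\gamma)>0$ with the following property. Let $\cU\subset Y$ be the nonempty open set of data with energy less than $E_*$. Each datum in $\cU$ generates a unique global solution of \eqref{eq:string}, and $\sup_t\|y_x(t)\|_\infty<\infty$. The data for which $E(t)\to0$ form a dense $G_\delta$ subset of $\cU$. For such data, as $t\to\infty$,
\[
y_x(t)\stackrel{*}{\rightharpoonup}0\ \text{ in }L^\infty(I),\qquad|y_x(t)|\to1\ \text{ in }L^2(I).
\]
\end{theorem}

For $\beta=\gamma=0$ the real-valued solutions of \eqref{eq:string} are those of \eqref{eq:bhjps}, and by \cite{BHJPS} none of them is minimizing.

The last result concerns \eqref{eq:kv} on $\Omega=(\R/2\pi\Z)^d$ with
\begin{equation}\label{eq:Wstar}
W(F)=\tfrac14\big(|Fe_1|^2-1\big)^2+\sum_{j=2}^d\big(\tfrac12|Fe_j|^2+\tfrac14|Fe_j|^4\big).
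\end{equation}
This energy is semiconvex and coercive with quartic growth, so it satisfies assumptions (A1)--(A4) of \cite{KLST}. Also $W(QF)=W(F)$ for every rotation $Q$.

\begin{theorem}\label{teo:torus}
Let $d\ge2$ and let $W$ be given by \eqref{eq:Wstar}. There exist global periodic weak solutions $u$ of \eqref{eq:kv}, with $u(0)\in C^1$ and $\sup_t\|\nabla u(t)\|_\infty<\infty$, such that as $t\to\infty$
\[
E(t)\to0,\qquad\nabla u(t)\stackrel{*}{\rightharpoonup}0\ \text{ in }L^\infty,\qquad|\partial_1u(t)|\to1\ \text{ in }L^2.
\]
They satisfy $u(t,x+\pi e_2)=-u(t,x)$, and among maps with this antiperiodicity the infimum $0$ of the energy is not attained.
\end{theorem}

\section{Some technical lemmas}\label{sec:tech}

We write $\T=\R/\Z$, and $\av{\cdot}$ for the mean over $\xi\in\T$. The first lemma is classical. It follows from the Riemann--Lebesgue lemma and the density of trigonometric polynomials; see also \cite{Al}.

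\begin{lemma}\label{lem:avg}
Let $U\subset\R^n$ be open and bounded, and let $z_1$ be one of the coordinates of $z\in U$. Let $\Phi(z,\xi)$ be measurable in $z$ and continuous in $\xi\in\T$, with $\sup_\xi|\Phi|\in L^1(U)$. Then $\int_U\Phi(z,kz_1)\,dz\to\int_U\av\Phi\,dz$ as $k\to\infty$.
\end{lemma}

The second lemma reduces genericity to a statement at finite times.

\begin{lemma}\label{lem:baire}
Let $\cU$ be an open subset of a Banach space, and let $E(t;z)\ge0$ be nonincreasing in $t\geq0$ and continuous in $z\in\cU$. Suppose that for each $\eta>0$ the set $\cU_\eta=\{z:E(T;z)<\eta\text{ for some }T\}$ is dense in $\cU$. Then $\{z:E(t;z)\to0\}$ is a dense $G_\delta$ subset of $\cU$.
\end{lemma}

\begin{proof}
The set in question is $\bigcap_j\cU_{1/j}$, and each $\cU_{1/j}$ is open and dense.
\end{proof}

We next write \eqref{eq:key} in the eigenframe of the Hessian. Let $\theta(t)$ be absolutely continuous, $\nu=(\cos\theta,\sin\theta)$, $\nu^\perp=(-\sin\theta,\cos\theta)$, and
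\[
H=\Lambda\,\nu\otimes\nu+\lambda\,\nu^\perp\otimes\nu^\perp.
\]
Suppose that $\dot\delta=-H\delta$, and that $\delta=\ell\,(\nu^\perp+\kappa\nu)$ with $\ell>0$. Since $\dot\nu=\dot\theta\nu^\perp$ and $\dot\nu^\perp=-\dot\theta\nu$, comparing components gives
\begin{equation}\label{eq:frame}
\frac{d}{dt}\log\ell=-\lambda-\dot\theta\kappa,\qquad\dot\kappa=\dot\theta\,(1+\kappa^2)-(\Lambda-\lambda)\kappa.
\end{equation}

The two lemmas that follow are the core of the paper. In both, $N(t)$ plays the role of the total stress shared by the layers at one material point.

\begin{lemma}\label{lem:layersA}
Assume (H1) and (H2). Let $N\in L^2(0,T;\R^2)$, $b^0\in\R^2$ and $0<\rho\le L/2$. For $s\in\R$ let $B(t;s)$ solve
\[
\dot B=N(t)-Dw(B),\qquad B(0;s)=b^0+se_2.
\]
Then, with $C$ depending only on $w$,
\begin{equation}\label{eq:layersA}
-\frac1{2\rho}\int_{-\rho}^{\rho}\int_0^T\lambda(B)\,dt\,ds\le\log\frac{L}{2\rho}+C+\frac{C}{2\rho}\int_{-\rho}^\rho\int_0^T|\dot B|^2\,dt\,ds.
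\end{equation}
\end{lemma}

\begin{proof}
The derivative $\delta=\partial_sB$ solves $\dot\delta=-H\delta$, with $H=D^2w(B)$ and $\delta(0)=e_2$. By (H2), $H_{11}-H_{22}\ge\frac45$ and $|H_{12}|\le\frac1{10}$. As long as $\delta_2>0$, the slope $m=\delta_1/\delta_2$ satisfies
\[
\dot m=-(H_{11}-H_{22})m+H_{12}(m^2-1).
\]
At $|m|=\frac14$ this gives $m\dot m<0$. Hence $|m|\le\frac14$. Then $\log\delta_2$ has bounded derivative, so $\delta_2>0$ on all of $[0,T]$.

Thus $s\mapsto B_2(T;s)$ is increasing. By the periodicity of $w$ we have $B(T;s+L)=B(T;s)+Le_2$, so $\int_{-\rho}^\rho\delta_2(T;s)\,ds\le L$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac1{2\rho}\int_{-\rho}^\rho\log\delta_2(T;s)\,ds\le\log\frac L{2\rho}.
\end{equation}

We now bound $\delta_2$ from below. The eigenvalues of $H$ satisfy $\Lambda-\lambda\ge\frac45$, and the eigenvector of $\Lambda$ has angle
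\[
\theta=\frac12\arctan\frac{2H_{12}}{H_{11}-H_{22}}.
\]
Hence $|\theta|\le\frac18$, and $|\dot\theta|\le C|\dot B|$ by (H1). In the notation of \eqref{eq:frame},
\[
\ell=\delta_2(\cos\theta-m\sin\theta)\in[\tfrac12\delta_2,2\delta_2],\qquad|\kappa|=\Big|\frac{m\cos\theta+\sin\theta}{\cos\theta-m\sin\theta}\Big|\le1.
\]
The second equation in \eqref{eq:frame} yields
\[
\frac d{dt}\kappa^2\le4|\dot\theta||\kappa|-\frac85\kappa^2\le-\kappa^2+C\dot\theta^2,
\]
and so $\int_0^T\kappa^2dt\le1+C\int_0^T|\dot B|^2dt$. Inserting this in the first equation, we get
\[
-\int_0^T\lambda(B)\,dt=\log\frac{\ell(T)}{\ell(0)}+\int_0^T\dot\theta\kappa\,dt\le\log\delta_2(T)+C+C\int_0^T|\dot B|^2dt.
\]
Averaging in $s$ and using \eqref{eq:jensen} gives \eqref{eq:layersA}.
\end{proof}

For the quartic energy we put $\mu(b)=|b|^2-1$, which is the lowest eigenvalue of $D\sigma(b)=\mu(b)\,\mathrm{Id}+2b\otimes b$. The two eigenvalues coincide at $b=0$. A bound on $N$ will keep the layers away from that point.

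\begin{lemma}\label{lem:layersB}
Let $N:[0,\infty)\to\R^2$ be measurable with $|N|\le\frac14$. For almost every $b^0\in\R^2$, the solution of $\dot B=N(t)-\sigma(B)$, $B(0)=b^0$, has the following property:
\begin{equation}\label{eq:layersB}
\text{if }\ \dot B\in L^2(0,\infty),\quad\text{then}\quad\liminf_{t\to\infty}\frac1t\int_0^t\mu(B)\,ds\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $B\ne0$ write $B=r\nu$ with $\nu=(\cos\theta,\sin\theta)$. Then
\[
\dot r=N\cdot\nu+r(1-r^2),\qquad r\dot\theta=N\cdot\nu^\perp.
\]
We have $\dot r\ge\frac5{64}$ for $\frac12\le r\le\frac34$, and $\dot r\le-\frac{29}{64}$ for $r\ge\frac54$. Hence the annulus $\mathcal A=\{\frac34<r<\frac54\}$ is forward invariant, and every trajectory either enters $\mathcal A$ or stays in the disc $\{r<\frac12\}$ for all times. In this disc the vector field has divergence $2-4r^2\ge1$, so the flow expands area at least by the factor $e^t$. The initial points of trajectories that stay in the disc therefore form a null set.

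The flow from time $0$ to any integer time is a $C^1$ diffeomorphism onto its image, so it pulls null sets back to null sets. Property \eqref{eq:layersB} is unaffected by a shift in time. It is thus enough to prove it for almost every $b^0\in\mathcal A$.

Fix $r_0\in(\frac34,\frac54)$, let $b^0=r_0e^{i\theta_0}$, and set $\delta=\partial B/\partial\theta_0$. Then \eqref{eq:frame} applies with $\lambda=\mu(B)$, $\Lambda-\lambda=2r^2\ge\frac98$, $\ell(0)=r_0$ and $\kappa(0)=0$. Since $|\dot\theta|\le\frac13$, we have $\kappa\dot\kappa<0$ at $|\kappa|=1$. Hence $|\kappa|\le1$, the derivative of $\log\ell$ is bounded, and $\ell>0$ for all times.

Now $\ell=r\,\partial\theta/\partial\theta_0$, and $\theta$ increases by $2\pi$ when $\theta_0$ does. Therefore $\int_0^{2\pi}\ell(t)\,d\theta_0\le\frac52\pi$ for all $t$. It follows that $\sum_{j\ge1}j^{-2}\ell(j)<\infty$ for almost every $\theta_0$. For such $\theta_0$, \eqref{eq:frame} and $|\dot\theta|\le\frac43|\dot B|$ give
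\[
-\int_0^j\mu(B)\,dt\le C(\theta_0)+2\log j+\tfrac43\sqrt j\,\|\dot B\|_{L^2(0,\infty)}.
\]
As $\mu(B)$ is bounded, this proves \eqref{eq:layersB} for almost every $\theta_0$. Fubini's theorem completes the proof.
\end{proof}

\section{Generic minimization in several dimensions}\label{sec:multi}

Throughout this section $W$ is given by \eqref{eq:W} with (H1)--(H4), and $\|\cdot\|$ denotes the norm of $L^2(\Omega)$ or of $L^2(\Omega\times\T)$.

\subsection{The layered system}
We describe a fine lamination normal to $e_1$ by a field $a(t,x,\xi)\in\R^2$ with $\av a=0$. We set $F=\nabla y+a\otimes e_1$ and $b=b(F)$, and consider
\begin{equation}\label{eq:layered}
\begin{aligned}
\partial_{tt}y&=\dive\av{S(F)}+\Delta\partial_ty,\\
\partial_ta&=\av{Dw(b)}-Dw(b).
\end{aligned}
\end{equation}
The part $F'$ of $F$ does not depend on $\xi$. Hence, by the second equation, the total stress
\[
\Sigma:=S(F)+\partial_tF=\av{S(F)}+\nabla\partial_ty
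\]
does not depend on $\xi$ either, and $\partial_{tt}y=\dive\Sigma$. We write $v=\partial_ty$, denote the $i$-th rows of matrices by a subscript $i$, and put
\[
\cE(t)=\int_\Omega\tfrac12|v|^2+\av{W(F)}\,dx.
\]

\begin{proposition}\label{prop:layered}
Let $(y_0,v_0)\in X$ and $a_0\in L^2(\Omega\times\T;\R^2)$ with $\av{a_0}=0$. Then \eqref{eq:layered} has a unique global solution with $y$ in the class of Definition \ref{def:ws} and $a\in H^1(0,T;L^2(\Omega\times\T))$ for all $T$. If $a_0=0$, then $a\equiv0$ and $y$ is the unique weak solution of \eqref{eq:kv}. Moreover,
\begin{equation}\label{eq:energy}
\cE(t)+\int_0^t\|\partial_tF\|^2ds=\cE(0),
\end{equation}
and there is a constant $C$, independent of $t$, such that
\begin{equation}\label{eq:virial}
\int_0^t\int_\Omega\av{S_i(F)\cdot F_i}\,dx\,ds\le C,\qquad i=1,\dots,d.
\end{equation}
\end{proposition}

\begin{proof}
Given $G\in C([0,T];L^2(\Omega\times\T))$, solve the heat equation $\partial_tv-\Delta v=\dive\av{S(G)}$ with $v(0)=v_0$ and Dirichlet conditions. Define
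\[
y=y_0+\int_0^tv\,ds,\qquad a=a_0+\int_0^t\big(\av{Dw(b(G))}-Dw(b(G))\big)ds,
\]
and $\Gamma G=\nabla y+a\otimes e_1$. Since $S$ is Lipschitz, the energy estimate for the heat equation gives
\[
\|(\Gamma G-\Gamma\tilde G)(t)\|^2\le Ct\int_0^t\|G-\tilde G\|^2ds.
\]
So a power of $\Gamma$ is a contraction, and existence and uniqueness follow. If $a_0=0$, then $\Gamma$ preserves fields independent of $\xi$, and so $a\equiv0$.

Since $\av{\partial_tF}=\nabla v$ and $\Sigma$ is independent of $\xi$,
\[
\frac d{dt}\frac12\|v\|^2=-\int_\Omega\av{\Sigma:\partial_tF}\,dx=-\frac d{dt}\int_\Omega\av{W(F)}\,dx-\|\partial_tF\|^2,
\]
which is \eqref{eq:energy}. In the same way, testing the $i$-th equation with $y_i$ and using $\av{F_i}=\nabla y_i$,
\[
\frac d{dt}\int_\Omega v_iy_i+\tfrac12\av{|F_i|^2}\,dx+\int_\Omega\av{S_i(F)\cdot F_i}\,dx=\|v_i\|^2.
\]
By Poincar\'e's inequality and $\av{|F_i|^2}\ge|\nabla y_i|^2$, the first integral is at least $-C\|v\|^2\ge-C\cE(0)$. Also $\int_0^\infty\|v\|^2dt\le C\int_0^\infty\|\nabla v\|^2dt\le C\cE(0)$. This proves \eqref{eq:virial}.
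\end{proof}

We shall also use the following stability estimate. Let $y$ be a weak solution of \eqref{eq:kv}, and let $\tilde y$ have the same regularity and solve \eqref{eq:kv} with an additional term $R\in L^2(0,T;H^{-1})$ on the right-hand side. Testing the equation for $y-\tilde y$ with $\partial_t(y-\tilde y)$ and using Gr\"onwall's lemma, we get
\begin{equation}\label{eq:stab}
\sup_{t\le T}\big\|(y-\tilde y,\partial_ty-\partial_t\tilde y)(t)\big\|_X\le C_T\Big(\big\|(y-\tilde y,\partial_ty-\partial_t\tilde y)(0)\big\|_X+\|R\|_{L^2(0,T;H^{-1})}\Big).
\end{equation}
The energy is Lipschitz on bounded subsets of $X$. In particular $E(t)$ depends continuously on the data in $X$, and hence in $X_1$.

\subsection{Decay of the layered energy}
Let $\zeta(\xi)=4\,\mathrm{dist}(\xi,\Z)-1$. This function has zero mean and is uniformly distributed on $[-1,1]$.

\begin{proposition}\label{prop:decay}
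Let $(y_0,v_0)\in X$, $0<\rho\le L/2$ and $a_0=\rho\,\zeta(\xi)e_2$. Then $\cE(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For almost every $x$, the function $N=b(\Sigma(\cdot,x))$ belongs to $L^2(0,T)$ for every $T$. For almost every $(x,\xi)$ the function $b(\cdot,x,\xi)$ is absolutely continuous, and
\[
\partial_tb=N-Dw(b),\qquad b|_{t=0}=b(\nabla y_0(x))+\rho\,\zeta(\xi)e_2.
\]
Thus $b(t,x,\xi)=B(t;\rho\zeta(\xi))$, where $B$ is the family of Lemma \ref{lem:layersA} associated with $x$. Integrating \eqref{eq:layersA} over $\Omega$ and using \eqref{eq:energy}, we obtain
\[
-\int_0^t\int_\Omega\av{\lambda(b)}\,dx\,ds\le C.
\]
Here and below $C$ may depend on $\rho$ and on the data, but not on $t$. By (H3),
\[
S_1(F)\cdot F_1=b_1\partial_1w(b)+|F_1'|^2\ge c_1\lambda(b)+c_2w(b)+|F_1'|^2.
\]
Hence \eqref{eq:virial} with $i=1$ gives
\begin{equation}\label{eq:row1}
\int_0^\infty\int_\Omega\av{w(b)}+|F_1'|^2\,dx\,dt<\infty.
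\end{equation}
For $i\ge3$ we have $S_i(F)=F_i'=F_i$, so $\int_0^\infty\|F_i'\|^2dt<\infty$ by \eqref{eq:virial}.

It remains to treat the second row. Since $\partial_tF\in L^2(0,\infty;L^2)$, the inequality
\[
\|F(t)\|\le\|F(t_0)\|+\sqrt t\,\Big(\int_{t_0}^\infty\|\partial_tF\|^2ds\Big)^{1/2},\qquad t\geq t_0,
\]
shows that $\|F(t)\|=o(\sqrt t)$. We use \eqref{eq:virial} with $i=2$, the bound $|Dw|^2\le Cw$, and \eqref{eq:row1}:
\[
\int_0^t\|F_2'\|^2ds\le C+\int_0^t\int_\Omega\av{|\partial_2w(b)|\,|b_2|}\,dx\,ds\le C+C\Big(\int_0^t\|F\|^2ds\Big)^{1/2}=o(t).
\]
Together with $\int_0^\infty\|v\|^2dt<\infty$, these estimates give $\int_0^t\cE\,ds=o(t)$. As $\cE$ is nonincreasing, it tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
We first show that, on bounded time intervals, the layered solution is approximated by solutions of \eqref{eq:kv}.

\begin{proposition}\label{prop:density}
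Let $(y_0,v_0)\in X$, $0<\rho\le L/2$ and $\eta>0$. There exist $T>0$ and $\psi\in C_c^\infty(\Omega;\R^d)$, with $\|\nabla\psi\|_\infty\le2\rho$, such that the solution of \eqref{eq:kv} with data $(y_0+\psi,v_0)$ satisfies $E(T)<\eta$.
\end{proposition}

\begin{proof}
Let $(y,a)$ be the solution in Proposition \ref{prop:decay}, and fix $T$ with $\cE(T)<\eta/2$. Let $\e\in(0,1)$. In this proof $C$ is independent of $\e$ and of the integer $k$ introduced below. By truncation in $(t,x)$ and mollification we find $\R^2$-valued functions
\[
\tilde a_0\in C_c^\infty(\Omega\times\T),\qquad c\in C_c^\infty((0,T)\times\Omega\times\T),
\]
both with zero mean in $\xi$, such that
\[
|\tilde a_0|\le\rho,\qquad\|\tilde a_0-a_0\|\le\e,\qquad\|c-\partial_ta\|_{L^2((0,T)\times\Omega\times\T)}\le\e.
\]
Set $\tilde a=\tilde a_0+\int_0^tc\,ds$, so that $\sup_{t\le T}\|\tilde a-a\|\le C\e$. The function $\Psi(t,x,\xi)=\int_0^\xi\tilde a\,d\xi'$ is smooth, periodic in $\xi$ and compactly supported in $x$. Define
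\[
\tilde y^k(t,x)=y(t,x)+k^{-1}\Psi(t,x,kx_1).
\]
Its initial data are $(y_0+\psi^k,v_0)$, where $\psi^k\in C_c^\infty(\Omega)$ and $\|\nabla\psi^k\|_\infty\le\rho+O(1/k)$. Here $O(1/k)$ refers to the uniform norm, for fixed $\e$. Let
\[
\tilde\Sigma(t,x,\xi)=S(\nabla y+\tilde a\otimes e_1)+\nabla\partial_ty+c\otimes e_1.
\]
Since $S$ is Lipschitz, $\|\tilde\Sigma-\Sigma\|_{L^2((0,T)\times\Omega\times\T)}\le C\e$, and
\[
S(\nabla\tilde y^k)+\nabla\partial_t\tilde y^k=\tilde\Sigma(t,x,kx_1)+O(1/k),\qquad\partial_{tt}\tilde y^k=\dive\Sigma+O(1/k).
\]
Recall that $\Sigma$ does not depend on $\xi$. By Lemma \ref{lem:avg} applied to $|\tilde\Sigma-\Sigma|^2$, the residual $R^k$ of $\tilde y^k$ in \eqref{eq:kv} satisfies
\[
\limsup_{k\to\infty}\|R^k\|_{L^2(0,T;H^{-1})}\le C\e.
\]
By the same lemma, $\limsup_k\|(\tilde y^k,\partial_t\tilde y^k)(T)\|_X\le C$, and the energy of $\tilde y^k$ at time $T$ converges to
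\[
\int_\Omega\tfrac12|v(T)|^2+\av{W(\nabla y(T)+\tilde a(T)\otimes e_1)}\,dx\le\cE(T)+C\e.
\]
Let $E^k$ be the energy of the solution of \eqref{eq:kv} with data $(y_0+\psi^k,v_0)$. From \eqref{eq:stab} we conclude that $\limsup_kE^k(T)\le\cE(T)+C\e$. It suffices to take $\e$ small and then $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Since $\rho$ is arbitrarily small, Proposition \ref{prop:density} verifies the hypothesis of Lemma \ref{lem:baire} both in $X$ and in $X_1$. This proves (2), and shows that the infimum in (1) is zero.

All entries of $\partial_2y$ are entries of $(\nabla y)'$. Poincar\'e's inequality in the direction $e_2$ therefore gives
\begin{equation}\label{eq:poinc}
\|y\|^2\le C\int_\Omega W(\nabla y)\,dx\qquad\text{for all }y\in H^1_0.
\end{equation}
A minimizer would vanish identically, which is excluded by (H4). This proves (1).

If $E(t)\to0$, then $y(t)\to0$ in $L^2$ by \eqref{eq:poinc}. If $\nabla y(t_j)$ converged in $L^1(\omega)$, its limit would be zero. Fatou's lemma, along a subsequence converging almost everywhere, would then give $|\omega|\,w(0)\le\lim_jE(t_j)=0$, a contradiction. This proves (3).
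\end{proof}

\section{The quartic energy}\label{sec:quartic}

\subsection{Bounds on the total stress}
For $h\in L^1(I)$ let $\overline h$ be its mean, and let $Jh$ be its primitive with zero mean. Following \cite{An,Pe}, we set
\[
b=y_x,\qquad v=\partial_ty,\qquad p=Jv,\qquad q=b-p.
\]
Note that $-q_x=v-b_x$ is a one-dimensional version of the combination of $v$ and $\dive F$ that appears in \cite{KLST}. Let $A=-\partial_x^2+\beta$, with Neumann conditions, act on $L^2$ functions of zero mean. Integrating \eqref{eq:string} in $x$ gives the equivalent system
\begin{equation}\label{eq:pq}
\partial_tp+Ap=h,\qquad\partial_tq=\beta p-h,\qquad h:=\sigma(b)-\overline{\sigma(b)}-Jf(y),
\end{equation}
where $b=p+q$ and $y=\int_0^xb$. In terms of $n:=\overline{\sigma(b)}+\beta p+Jf(y)$ we have
\begin{equation}\label{eq:q}
\partial_tq=n-\sigma(p+q),\qquad\sigma(b)+\partial_tb=n+\partial_tp.
\end{equation}

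\begin{lemma}\label{lem:string}
Each datum in $Y$ with $E(0)<1$ generates a unique global solution, and $E(t)$ depends continuously on the datum. This solution satisfies
\begin{gather}
E(t)+\int_0^t\int_I|\partial_tb|^2+\beta|v|^2\,dx\,ds=E(0),\label{eq:enB}\\
\|p(t)\|_{H^1}+\|n(t)\|_\infty\le C_0\sqrt{E(t)},\qquad\|b(t)\|_\infty+\|n(t)\|_{H^1}\le M,\label{eq:bdB}\\
\|\partial_tp(t)\|_\infty\le M\Big(e^{-t/4}+\sqrt{E(t/2)-E(t)}\Big)\quad\text{for }t\ge1,\label{eq:ptB}\\
tE(t)\le M-\int_0^t\int_I\mu(b)\,dx\,ds.\label{eq:virB}
\end{gather}
Here $C_0$ depends only on $\alpha,\beta,\gamma$, while $M$ depends also on an upper bound for $\|y_0'\|_\infty$.
\end{lemma}

\begin{proof}
We work with functions of zero mean. The map $(p,q)\mapsto h$ is Lipschitz from bounded subsets of $H^1\times C(\bar I)$ to $C(\bar I)$. Duhamel's formula and the contraction principle give a unique local solution of \eqref{eq:pq} in $H^1\times C(\bar I)$. It depends continuously on the data, and continues as long as its norm is bounded. By $L^2$ regularity for the heat equation, $\partial_tp$ and $p_{xx}=\partial_tb=v_x$ belong to $L^2((0,T)\times I)$. So we may test \eqref{eq:string} with $v$, which gives \eqref{eq:enB}.

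Since $E\le1$, the norms $\|b\|_4$ and $\|y\|_\infty$ are bounded. Hence
\[
|\overline{\sigma(b)}|\le C\|\mu(b)\|_2\|b\|_2\le C\sqrt E,\qquad\|f(y)\|_2+\|v\|_2\le C\sqrt E.
\]
This gives the bounds on $p$ and $n$ in \eqref{eq:bdB}. By \eqref{eq:q} and the cubic growth of $\sigma$, we have $q\cdot\partial_tq<0$ when $|q|$ exceeds a constant. Therefore $q$ and $b$ are bounded, and the solution is global.

By the bound on $b$ and Poincar\'e's inequality, $\|\partial_th\|_2\le M\|\partial_tb\|_2$. We differentiate Duhamel's formula to get
\[
\partial_tp(t)=e^{-tA}h(0)-Ae^{-tA}p(0)+\int_0^te^{-(t-s)A}\partial_th(s)\,ds.
\]
Expansion in the eigenfunctions $\cos jx$, $j\ge1$, shows that $\|e^{-tA}\|_{L^2\to L^\infty}\le Ct^{-1/4}e^{-t/2}$, and that the first two terms are at most $Me^{-t/2}$ for $t\ge1$. We split the integral at $s=t/2$, and apply the Cauchy--Schwarz inequality and \eqref{eq:enB} to each part. This gives \eqref{eq:ptB}.

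Finally, testing \eqref{eq:string} with $y$ and using $\sigma(b)\cdot b=\mu^2+\mu$,
\[
\frac d{dt}\int_Iv\cdot y+\tfrac12|b|^2+\tfrac\beta2|y|^2\,dx+\int_I\mu^2+f(y)\cdot y+\mu\,dx=\|v\|_2^2.
\]
The first integral is bounded, $\int_0^\infty\|v\|_2^2\,dt\le C$, and $\int_I\mu^2+f(y)\cdot y\,dx\ge E-\frac12\|v\|_2^2$. Since $E$ is nonincreasing, \eqref{eq:virB} follows.
\end{proof}

\subsection{Proof of Theorem \ref{teo:quartic}}
Fix $E_*\in(0,1)$ with $C_0\sqrt{E_*}\le\frac15$. In view of Lemmas \ref{lem:baire} and \ref{lem:string}, the main point is to show that, for each $\eta>0$, data with $E(T)<\eta$ for some $T$ are dense in $\cU$. We divide the argument in three steps.

\medskip
\noindent{\em Step 1: Laminated data.}
Let $K=[-1,1]^2$, and let $a:\T\to K$ be a continuous map that sends Lebesgue measure to the uniform probability measure on $K$. Hilbert's curve \cite{Sa}, run forwards and then backwards, has this property. Let $(y_0,v_0)\in\cU$ and $\rho>0$. Define $y_0^k$ by $y_0^k(0)=0$ and
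\[
(y_0^k)'(x)=y_0'(x)+\rho\,a(kx)-m_k,
\]
where the constant $m_k$ is chosen so that $y_0^k(\pi)=0$. Then $m_k\to0$, because $\av a=0$. The data $(y_0^k,v_0)$ lie within distance $C\rho$ of $(y_0,v_0)$, and so belong to $\cU$ for all $k$ if $\rho$ is small. We mark the corresponding solutions with the index $k$. Lemma \ref{lem:string} holds for them with $M$ independent of $k$.

\medskip
\noindent{\em Step 2: The layered limit.}
For each $T$, the sequences $p^k$ and $n^k$ are bounded in $L^\infty(0,T;H^1)$. By \eqref{eq:pq}, \eqref{eq:enB} and the definition of $n$, they are also bounded in $H^1(0,T;L^2)$. By the Aubin-Lions-Simon lemma \cite{Si} and Helly's theorem we may pass to a subsequence along which
\[
p^k\to p,\quad n^k\to n\quad\text{locally uniformly on }[0,\infty)\times\bar I,\qquad E^k\to\cE\quad\text{pointwise}.
\]
The function $\cE$ is nonincreasing; let $\cE_\infty$ be its limit at infinity.

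For $z\in K$ let $Q(t,x,z)$ solve
\[
\partial_tQ=n-\sigma(p+Q),\qquad Q(0,x,z)=y_0'(x)+\rho z-Jv_0(x),
\]
and set $B=p+Q$. Define $B^k$ in the same way, with $p^k,n^k$ in place of $p,n$ and with $m_k$ subtracted from the initial value. These functions are continuous and uniformly bounded, and $B^k\to B$ locally uniformly by Gr\"onwall's lemma. By \eqref{eq:q},
\[
b^k(t,x)=B^k(t,x,a(kx)).
\]
Lemma \ref{lem:avg} then shows that, for every continuous $\Phi$ and all $t,t'\ge0$,
\begin{equation}\label{eq:ym}
\int_I\Phi\big(b^k(t,x),b^k(t',x)\big)\,dx\to\frac14\int_{I\times K}\Phi\big(B(t,x,z),B(t',x,z)\big)\,dx\,dz.
\end{equation}
In particular, \eqref{eq:virB} yields
\begin{equation}\label{eq:virlim}
\cE(t)\le\frac Mt-\frac14\int_{I\times K}\Big(\frac1t\int_0^t\mu(B)\,ds\Big)dx\,dz.
\end{equation}

We integrate \eqref{eq:ptB} in time and pass to the limit. For every $x$, the function $p(\cdot,x)$ is Lipschitz on $[1,\infty)$, and for almost every $t\geq1$
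\[
|\partial_tp(t,x)|\le M\Big(e^{-t/4}+\sqrt{\cE(t/2)-\cE_\infty}\Big).
\]
The right-hand side tends to zero, and $|n|\le\frac15$ by \eqref{eq:bdB}. Hence there is $T_0\ge1$ such that, for every $x$ and $z$, and with $N=n+\partial_tp$,
\begin{equation}\label{eq:Blim}
\partial_tB=N(t,x)-\sigma(B),\qquad|N(t,x)|\le\tfrac14,\qquad\text{for a.e. }t\ge T_0.
\end{equation}
Moreover, \eqref{eq:enB} gives $\int_0^\infty\|b^k(t+s)-b^k(t)\|_2^2\,dt\le s^2$ for $s>0$. We let $k\to\infty$ using \eqref{eq:ym}, divide by $s^2$, and let $s\to0$. By Fatou's lemma,
\begin{equation}\label{eq:dislim}
\int_{I\times K}\int_{T_0}^\infty|\partial_tB|^2\,dt\,dx\,dz\le4.
\end{equation}

\medskip
\noindent{\em Step 3: Conclusion.}
For fixed $x$, the map $z\mapsto B(T_0,x,z)$ is the restriction to $K$ of a $C^1$ diffeomorphism between open sets, so it pulls null sets back to null sets. By \eqref{eq:Blim}, \eqref{eq:dislim} and Lemma \ref{lem:layersB},
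\[
\liminf_{t\to\infty}\frac1t\int_0^t\mu(B)\,ds\ge0\qquad\text{for a.e. }(x,z)\in I\times K.
\]
Since $\mu\ge-1$, Fatou's lemma applies in \eqref{eq:virlim} and gives $\cE_\infty=0$. Choose $T$ with $\cE(T)<\eta$, and then $k$ with $E^k(T)<\eta$. As $\rho$ is arbitrarily small, this proves the required density. By Lemma \ref{lem:baire}, the data with $E(t)\to0$ form a dense $G_\delta$ subset of $\cU$.

For such data, \eqref{eq:Estring} shows that $y(t)\to0$ and $|y_x(t)|\to1$ in $L^2$. Since $y_x$ is uniformly bounded, $y_x(t)\stackrel{*}{\rightharpoonup}0$ in $L^\infty$. \qed

\subsection{Proof of Theorem \ref{teo:torus}}
Take $\alpha=\beta=\gamma=1$, and let $y$ be one of the minimizing solutions of Theorem \ref{teo:quartic}. Extend $y$ to an odd $2\pi$-periodic function of $x$. The extension is $C^1$ in $x$, and its total stress is even. It solves the equation in \eqref{eq:string} weakly on the circle: for even test functions every term vanishes by parity, and odd test functions vanish at $0$ and $\pi$. Define
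\[
u(t,x)=e^{ix_2}\,y(t,x_1)\in\mathbb C=\R^2\subset\R^d.
\]
Then $\partial_1u=e^{ix_2}y_x$, $\partial_2u=ie^{ix_2}y$, and $\partial_ju=0$ for $j\ge3$. For the energy \eqref{eq:Wstar} we obtain, in the sense of distributions,
\[
\dive S(\nabla u)=e^{ix_2}\big(\partial_x\sigma(y_x)-(1+|y|^2)y\big),\qquad\Delta\partial_tu=e^{ix_2}\big(\partial_ty_{xx}-\partial_ty\big).
\]
Hence $u$ is a weak solution of \eqref{eq:kv}, and its energy is $2(2\pi)^{d-1}$ times the energy \eqref{eq:Estring} of $y$. The bound on $\nabla u$ and the stated limits follow from Theorem \ref{teo:quartic}, and the antiperiodicity is clear from the definition of $u$.

Finally, a map of zero energy satisfies $\partial_2u=0$. If it is antiperiodic in $x_2$, it vanishes identically. This is impossible, because $W(0)=\frac14$. \qed

\begin{thebibliography}{99}

\bibitem{Al} G. Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. \textbf{23} (1992), 1482--1518.

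\bibitem{An} G. Andrews, \emph{On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$}, J. Differential Equations \textbf{35} (1980), 200--231.

\bibitem{AB} G. Andrews and J.M. Ball, \emph{Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity}, J. Differential Equations \textbf{44} (1982), 306--341.

\bibitem{Ba} J.M. Ball, \emph{Some open problems in elasticity}, in: Geometry, Mechanics, and Dynamics, Springer, New York, 2002, 3--59.

\bibitem{BHJPS} J.M. Ball, P.J. Holmes, R.D. James, R.L. Pego and P.J. Swart, \emph{On the dynamics of fine structure}, J. Nonlinear Sci. \textbf{1} (1991), 17--70.

\bibitem{BJ} J.M. Ball and R.D. James, \emph{Fine phase mixtures as minimizers of energy}, Arch. Rational Mech. Anal. \textbf{100} (1987), 13--52.

\bibitem{BS} J.M. Ball and Y. \c{S}eng\"ul, \emph{Quasistatic nonlinear viscoelasticity and gradient flows}, J. Dynam. Differential Equations \textbf{27} (2015), 405--442.

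\bibitem{FD} G. Friesecke and G. Dolzmann, \emph{Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy}, SIAM J. Math. Anal. \textbf{28} (1997), 363--380.

\bibitem{FM} G. Friesecke and J.B. McLeod, \emph{Dynamics as a mechanism preventing the formation of finer and finer microstructure}, Arch. Rational Mech. Anal. \textbf{133} (1996), 199--247.

\bibitem{KLST} K. Koumatos, C. Lattanzio, S. Spirito and A.E. Tzavaras, \emph{Existence and uniqueness for a viscoelastic Kelvin-Voigt model with nonconvex stored energy}, arXiv:2012.10344.

\bibitem{PP} S. Park and R.L. Pego, \emph{Convergence and non-convergence in a nonlocal gradient flow}, preprint, 2023.

\bibitem{Pe} R.L. Pego, \emph{Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability}, Arch. Rational Mech. Anal. \textbf{97} (1987), 353--394.

\bibitem{Ry} P. Rybka, \emph{Dynamical modelling of phase transitions by means of viscoelasticity in many dimensions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{121} (1992), 101--138.

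\bibitem{Sa} H. Sagan, \emph{Space-Filling Curves}, Springer, New York, 1994.

\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. \textbf{146} (1987), 65--96.

\bibitem{SH} P.J. Swart and P.J. Holmes, \emph{Energy minimization and the formation of microstructure in dynamic anti-plane shear}, Arch. Rational Mech. Anal. \textbf{121} (1992), 37--85.

\bibitem{Th} F. Theil, \emph{Young-measure solutions for a viscoelastically damped wave equation with nonmonotone stress-strain relation}, Arch. Rational Mech. Anal. \textbf{144} (1998), 47--78.

\bibitem{Tz} A.E. Tzavaras, \emph{Derivation of effective kinetic equations describing oscillations in viscoelasticity and in compressible Navier-Stokes}, arXiv:2604.13330.

\end{thebibliography}

\end{document}
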